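\documentclass[a4paper,10pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{enumerate}
\renewcommand{\baselinestretch}{1.15}

\theoremstyle{definition}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\numberwithin{equation}{section}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Add}{Add}
\DeclareMathOperator{\add}{add}
\DeclareMathOperator{\Gen}{Gen}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\fmod}{mod}
\newcommand{\p}{\mathbf{p}}
\newcommand{\q}{\mathbf{q}}
\newcommand{\tube}{\mathbf{t}}
\newcommand{\Luk}{\mathbf{L}}
\newcommand{\UU}{\mathbb{U}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\cA}{\mathcal{A}}
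\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\TY}{T_{(Y,\Lambda)}}

\begin{document}

\title[Large tilting modules over tame hereditary algebras]{A short proof of the classification of large tilting modules over tame hereditary algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Angeleri H\"ugel and S\'anchez proved that the large tilting modules over a tame hereditary algebra are indexed by the pairs consisting of a branch module and a set of tubes. We give a short proof of their theorem. The universal localizations involved are computed by a single universal extension, the modules in the list are checked directly to be tilting, and the pair belonging to a given tilting module is read off from one elementary property of tubes. Neither the structure theory of infinite dimensional modules nor a reduction to smaller algebras is needed. The decomposition of a large tilting module into a torsion and a torsion-free part follows as a corollary.
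\end{abstract}

\maketitle

In this paper we give a new proof of the classification, due to Angeleri H\"ugel and S\'anchez \cite{AS}, of the large tilting modules over a finite dimensional tame hereditary algebra $R$. Two tilting modules are \emph{equivalent} if they generate the same class of modules, and a tilting module is \emph{large} if its equivalence class has no finite dimensional member.

\smallskip

The classification has three building blocks. The first is the Lukas tilting module $\Luk$, which generates the modules having no non-zero map to a finite dimensional preprojective module. The second is the universal localization $R_\cU$ of $R$ at a set $\cU$ of quasi-simple modules. The third is a finite list of regular modules without self-extensions, the \emph{branch modules} (Definition~\ref{branch}). We write $\supp Y$ for the set of regular composition factors of a finite dimensional regular module $Y$.

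\medskip

\noindent{\bf Theorem A} (\cite[Theorem 5.6]{AS}; cf.~Theorem~\ref{main}) {\it Let $\tube_\lambda$, $\lambda\in\mathfrak T$, be the tubes of $R$. To a branch module $Y$ and a subset $\Lambda\subseteq\mathfrak T$ assign a module $\TY$ as follows.
\begin{enumerate}[(1)]
\item If $\Lambda=\emptyset$, put $\TY=Y\oplus(\Luk\otimes_RR_\cU)$, where $\cU=\supp Y$.
\item If $\Lambda\ne\emptyset$, put $\TY=Y\oplus R_\cV\oplus R_\cV/R_\cU$. Here, in a tube $\tube_\lambda$ with $\lambda\in\Lambda$, the set $\cV$ contains all quasi-simples and $\cU$ agrees with $\supp\tau^-Y$. In the other tubes, both sets agree with $\supp Y$.
\end{enumerate}
Then $\TY$ is a large tilting module, and each large tilting module is equivalent to $\TY$ for exactly one pair $(Y,\Lambda)$, with $Y$ taken up to isomorphism.}

\medskip

The second result of \cite{AS} describes a large tilting module itself, and not only its equivalence class. We deduce it from Theorem A.

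\medskip

\noindent{\bf Theorem B} (\cite[Theorem B]{AS}; cf.~Corollary~\ref{structure}) {\it A tilting module equivalent to $\TY$ is a direct sum of copies of summands of $Y$, of Pr\"ufer modules, and of a torsion-free module $\overline T$. A tube $\tube_\lambda$ of rank $r$ contributes $r$ isomorphism classes of indecomposable summands if $\lambda\in\Lambda$, and fewer than $r$ otherwise. In case (1) we have $\Add\overline T=\Add(\Luk\otimes_RR_\cU)$, and in case (2) the module $\overline T$ is a projective generator over $R_\cV$.}

\medskip

The proof in \cite{AS} goes in the opposite direction. It first decomposes a large tilting module, using Ringel's structure theory \cite{R} and the classification of the indecomposable pure-injective modules (see \cite{AHK} for a recent account of both). It then removes the finite dimensional summands, one tube at a time, by passing to universal localizations. This step needs Crawley-Boevey's description of the localized algebras \cite{CB1} and the results of \cite{AHT} on localizations of $\Luk$. Angeleri H\"ugel and Kussin later extended the classification to concealed canonical algebras \cite{AK2} and to weighted projective curves \cite{AK1}. The first of these papers uses the methods of \cite{AS}. The second again splits off the torsion part and then reduces by perpendicular calculus.

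\smallskip

Our proof has no decomposition step and no reduction step. It treats all tubes at once, and the two families almost entirely together. There are three points.
\begin{enumerate}[(a)]
\item For a torsion-free module $A$, the localization $A\otimes_RR_\cV$ is one explicit universal extension of $A$ (Proposition~\ref{loc}).
\item The summands of a branch module form trees (Lemma~\ref{tree}). Together with (a), this shows directly that $\TY$ is tilting and gives its tilting class (Proposition~\ref{tilting}).
\item Given a large tilting class, one observation on extensions in a tube (Lemma~\ref{gap}) yields both the branch condition and the position of the Pr\"ufer summands. A comparison of two tilting classes then ends the proof.
\end{enumerate}
The one deep result that we use is the finite type theorem of Bazzoni and Herbera \cite{BH}. It holds over every ring and is also the starting point of \cite{AS}. Otherwise we need the existence of $\Luk$, standard facts on tilting and localization, and basic finite dimensional theory. No result of \cite{AS} is used.

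\smallskip

Several ingredients have precursors. The construction in (a) is modelled on the approximation sequences of Ringel \cite{R} and Reiten--Ringel \cite{RR}, and it extends the computation of $R_\cU/R$ in \cite[Proposition 1.10]{AS}. Corollary~\ref{filtered} follows the filtration argument of \cite[Theorem 5]{AHT}. Encoding a tube by intervals or arcs is familiar from Baur--Buan--Marsh \cite{BBM}, who classified the torsion pairs in a tube, building on work of Buan and Krause \cite{BK}. The trees in (b) are the non-crossing alternating trees of \cite{GGP}. Lemma~\ref{gap} condenses arguments from \cite[Lemmas 3.3 and 3.5]{AS}. Lemma~\ref{large} is \cite[Theorem 2.7(2)]{AS}; we prove it by the classical approximation method, cf.~\cite{As,AR}. Our contribution is the direct route (a)--(c).

\smallskip

Section 1 fixes notation and computes the localizations. Section 2 deals with branch modules. The modules $\TY$ are studied in Section 3, and Section 4 contains the proofs of Theorems A and B.

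\section{Preliminaries}

{\it In all that follows, $R$ is a connected finite dimensional tame hereditary algebra over a field $k$.} We write $\Mod R$ for the category of right $R$-modules, $\fmod R$ for the finite dimensional ones, $D=\Hom_k(-,k)$, and $\Ext=\Ext^1_R$. The notation $\Add$, $\add$, $\Gen$ is the usual one. For a module or a class of modules $\cM$ we put
$$\cM^o=\{X\mid\Hom(\cM,X)=0\},\qquad \cM^\perp=\{X\mid\Ext(\cM,X)=0\},\qquad \cM^\wedge=\cM^o\cap\cM^\perp,$$
and we define ${}^o\cM$ and ${}^\perp\cM$ dually. A module is \emph{$\cM$-filtered} if it is the union of a continuous well-ordered chain of submodules, starting at $0$, with successive factors in $\cM$. By Eklof's Lemma \cite[3.1.2]{GT}, such a module lies in ${}^\perp(\cM^\perp)$.

Since $R$ is hereditary, $\cM^\perp$ is closed under quotients and ${}^\perp\cM$ under submodules. For the same reason we have the \emph{two-out-of-three rule}: if $0\to Z_1\to Z_2\to Z_3\to0$ is exact, then a module lying in two of the classes $Z_i^\wedge$ lies in the third. The Auslander--Reiten formulae
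$$D\Ext(Z,X)\cong\Hom(X,\tau Z),\qquad \Ext(X,Z)\cong D\Hom(\tau^-Z,X)$$
hold for $Z\in\fmod R$ and arbitrary $X$, see \cite{CB2}.

\smallskip

We recall some basic facts from \cite{DR,R}. The indecomposables in $\fmod R$ fall into the preprojective, regular and preinjective classes $\p$, $\tube$, $\q$. The class $\add\p$ is closed under submodules, and $\tube\subseteq\p^\perp$. The category $\add\tube$ is an exact abelian uniserial subcategory of $\fmod R$. Its blocks are given by the tubes $\tube_\lambda$, $\lambda\in\mathfrak T$, and its simple objects form the set $\UU$ of quasi-simple modules. The quasi-simples in one tube form a \emph{clique}. Their number is the \emph{rank} of the tube, which is $1$ for almost all tubes.

For $S\in\UU$, the \emph{ray} of $S$ consists of the modules $S[n]\in\tube$ with regular socle $S$ and regular length $n\geq1$. Its union is the Pr\"ufer module $S[\infty]$. This module has local endomorphism ring and lies in ${}^o(\p\cup\tube)=(\p\cup\tube)^\perp$. It is filtered by copies of $S[r]$, where $r$ is the rank of the tube. The modules in $\tube^o=\UU^o$ are called \emph{torsion-free}; they include all $\p$-filtered modules.

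\smallskip

When working in a tube of rank $r$, we number its quasi-simples as $U_i$, $i\in\ZZ$, with $U_{i+1}=\tau^-U_i$ and $U_{i+r}=U_i$. For $i\in\ZZ$ and $i\le j\le\infty$ we put
$$[i,j)=U_i[j-i],$$
so that $[i,i)=0$. The regular composition factors of $[i,j)$ are the $U_c$ with $i\le c<j$. For finite $j$ we have $\tau^-[i,j)=[i+1,j+1)$, and there are exact sequences
\begin{equation}\label{ses}
0\to[i,j)\to[i,l)\to[j,l)\to0\qquad(i\le j\le l\le\infty).
\end{equation}

\begin{lem}\label{ext}
Let $Z\in\add\tube$ and $i<j<\infty$. Then $\Ext(Z,[i,j))\ne0$ if and only if $Z$ has a submodule isomorphic to $[c,j+1)$ for some $c$ with $i<c\le j$. In particular, $U_j$ is the only $U\in\UU$ with $\Ext(U,[i,j))\neq0$.
\end{lem}

\begin{proof}
The group is dual to $\Hom([i+1,j+1),Z)$, and the modules listed are the non-zero regular quotients of $[i+1,j+1)$.
\end{proof}

We call a class of modules \emph{finite} if it contains only finitely many finite dimensional indecomposables up to isomorphism.

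\begin{lem}\label{finite}
\begin{enumerate}[(1)]
\item If $X\notin\p^\perp$, then ${}^\perp X$ is finite.
\item If $Q\in\q$, then $Q^\perp$ is finite.
\item Finite dimensional torsion-free modules lie in $\add\p$.
\end{enumerate}
\end{lem}

\begin{proof}
Let $P=\tau^{-n}(eR)\in\p$, with $e$ a primitive idempotent. If $Z\in\fmod R$ lies in $P^o$, then $\tau^nZ$ is a module over $R/ReR$. This algebra is representation-finite, since the proper full subgraphs of a Euclidean diagram are unions of Dynkin diagrams. So $P^o$ is finite. Dually, ${}^oQ$ is finite for all $Q\in\q$. This gives (2), because $Q^\perp={}^o(\tau Q)$. It also gives (3), because $\tube$ is not finite. In (1), the module $X$ has a non-zero map to a module in $\p$, and hence a quotient $P\in\p$. Therefore ${}^\perp X\subseteq{}^\perp P=(\tau^-P)^o$.
\end{proof}

A module $T$ is \emph{tilting} if $\Gen T=T^\perp$. Then $\cB=T^\perp$ is its \emph{tilting class}, and $\Add T=\cB\cap{}^\perp\cB$ \cite[\S5.1]{GT}. Note that $T^\wedge=0$.

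\begin{thm}[Bazzoni--Herbera \cite{BH}]\label{BH}
If $\cB$ is a tilting class and $\cS={}^\perp\cB\cap\fmod R$, then $\cB=\cS^\perp$.
\end{thm}

\begin{ex}\label{Lukas}
By \cite{KT}, which builds on \cite{L}, there is a $\p$-filtered tilting module $\Luk$ with tilting class $\p^\perp$. This is the \emph{Lukas tilting module}.
\end{ex}

We will recognize tilting modules by the following form of a criterion of Colpi and Trlifaj \cite{CT}.

\begin{lem}\label{criterion}
Let $\cC\subseteq\fmod R$ and $\cB=\cC^\perp$. If $M\in\cB\cap{}^\perp\cB$ and $M^\wedge=0$, then $M$ is a tilting module with tilting class $\cB$.
\end{lem}

\begin{proof}
As $\cB$ is closed under direct sums and quotients, $\Gen M\subseteq\cB\subseteq M^\perp$. Let $X\in M^\perp$, and let $X'$ be the trace of $M$ in $X$. Since $X'\in M^\perp$, each map $M\to X/X'$ lifts to $X$ and thus vanishes. So $X/X'\in M^\wedge=0$, and $X\in\Gen M$.
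\end{proof}

For $\cV\subseteq\UU$, let $R\to R_\cV$ be Schofield's universal localization at $\cV$ \cite[Theorem 4.1]{S}. It is a ring epimorphism, and restriction of scalars identifies $\Mod R_\cV$ with the full subcategory $\cV^\wedge$ of $\Mod R$, see \cite[1.7]{AA}. Thus, for every module $A$, the canonical map
$$A\to A_\cV:=A\otimes_RR_\cV$$
is the universal map from $A$ to a module in $\cV^\wedge$.

\begin{prop}\label{loc}
Let $\cV\subseteq\UU$, and let $A$ be torsion-free. For $S\in\cV$ put $d_S=\dim_{\End S}\Ext(S,A)$, and let $m_S\le\infty$ be maximal such that all regular composition factors of $S[m_S]$ lie in $\cV$. Then there is an exact sequence
$$0\to A\to A_\cV\to\bigoplus_{S\in\cV}S[m_S]^{(d_S)}\to0 .$$
Moreover, $A_\cV$ is torsion-free, and for all $X\in\cV^\wedge$ we have
\begin{equation}\label{adj}
\Hom(A_\cV,X)\cong\Hom(A,X),\qquad\Ext(A_\cV,X)\cong\Ext(A,X).
\end{equation}
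\end{prop}

\begin{proof}
Put $E=\bigoplus S[m_S]^{(d_S)}$ and $E_0=\bigoplus S^{(d_S)}\subseteq E$. Then $\Hom(U,E)=\Hom(U,E_0)$ for all $U\in\UU$. Also $E\in\cV^\perp$, by Lemma~\ref{ext} and because Pr\"ufer modules lie in $\tube^\perp$.

A choice of bases of the $\End S$-spaces $\Ext(S,A)$ defines an element of $\Ext(E_0,A)$. As $R$ is hereditary, it is the restriction of an extension $0\to A\to B\to E\to0$. For $U\in\cV$ consider the exact sequence
$$0\to\Hom(U,B)\to\Hom(U,E)\xrightarrow{\ \delta\ }\Ext(U,A)\to\Ext(U,B)\to0 .$$
By construction $\delta$ takes a basis to a basis, so $B\in\cV^\wedge$. For $U\in\UU\setminus\cV$ we have $\Hom(U,A)=0=\Hom(U,E)$. Hence $B$ is torsion-free.

Finally, $E$ is $\cV$-filtered, so $\Hom(E,X)=0=\Ext(E,X)$ for $X\in\cV^\wedge$. This gives \eqref{adj} with $B$ in place of $A_\cV$. In particular $A\to B$ is the universal map into $\cV^\wedge$, and we may identify it with $A\to A_\cV$.
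\end{proof}

\begin{cor}\label{filtered}
Let $\cU\subseteq\UU$ be a finite set containing no complete clique. If $A$ is $\p$-filtered, then so is $A_\cU$.
\end{cor}

\begin{proof}
Let $P\in\p$. By Proposition~\ref{loc}, the module $P_\cU$ is finite dimensional and torsion-free, so it lies in $\add\p$. The right $R_\cU$-module $D(R_\cU)$ is injective, and $\cU^\wedge$ is closed under extensions in $\Mod R$. Using \eqref{adj} we get
$$D\Tor_1^R(P,R_\cU)\cong\Ext(P,D(R_\cU))\cong\Ext(P_\cU,D(R_\cU))=0 .$$
Hence $-\otimes_RR_\cU$ turns a $\p$-filtration of $A$ into a filtration of $A_\cU$ with factors in $\add\p$.
\end{proof}

\section{Branch modules}

{\it In this section $Y\in\add\tube$ is multiplicity-free and satisfies $\Ext(Y,Y)=0$.} By a summand of $Y$ we always mean an indecomposable one. The \emph{wing} of $[a,b)\in\tube$ consists of the modules $[i,j)$ with $a\le i<j\le b$.

\begin{defn}[\cite{AS}]\label{branch}
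$Y$ is a \emph{branch module} if, for every summand $[a,b)$ of $Y$, exactly $b-a$ summands of $Y$ lie in the wing of $[a,b)$. The zero module is allowed.
\end{defn}

For integers $a\le b$, let $\Gamma(a,b)$ be the graph with vertices $a,a+1,\dots,b$ in which $i<j$ are joined whenever $[i,j)$ is a summand of $Y$. We say that $[i',j)$ and $[i,j')$ \emph{cross} if $i'<i\le j<j'$. In that case $\Ext([i,j'),[i',j))\neq0$ by Lemma~\ref{ext}. So summands of $Y$ never cross.

\begin{lem}\label{tree}
\begin{enumerate}[(1)]
\item $\supp Y$ contains no complete clique.
\item $Y$ is a branch module if and only if $\Gamma(a,b)$ is connected for every summand $[a,b)$ of $Y$.
\end{enumerate}
\end{lem}

\begin{proof}
(1) Let $[a,b)$ be a longest summand of $Y$ in a given tube. If $U_b\in\supp Y$, there is a summand $[c,d)$ with $c\le b<d$. Maximality forces $a<c$, so these two summands cross. Hence $U_b\notin\supp Y$.

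(2) By (1), $b-a$ is smaller than the rank of the tube. So the edges of $\Gamma(a,b)$ correspond bijectively to the summands of $Y$ in the wing. Suppose that $[i,j)$ is a shortest edge on a cycle. The other edge of the cycle at $i$ is not of the form $[h,i)$, which would cross $[i,j)$. So it is $[i,j')$ with $j'>j$. Likewise, the other edge at $j$ is $[i',j)$ with $i'<i$. But these two edges cross. Thus $\Gamma(a,b)$ is a forest on $b-a+1$ vertices, and it has $b-a$ edges if and only if it is connected.
\end{proof}

By (1), a module in $\tube$ without self-extensions has regular length smaller than the rank of its tube. Hence there are only finitely many such modules, and only finitely many branch modules.

\section{Constructing tilting modules}

{\it In this section we fix a branch module $Y$ and a subset $\Lambda\subseteq\mathfrak T$.} Let $\UU_\Lambda$ be the set of quasi-simples in the tubes $\tube_\lambda$ with $\lambda\in\Lambda$, and put
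$$\cV=\UU_\Lambda\cup\supp Y,\qquad\cR=\UU_\Lambda\setminus\supp\tau^-Y,\qquad\cU=\cV\setminus\cR .$$
Then $\cU$ and $\cV$ are the sets from Theorem A. By Lemma~\ref{tree}(1), the finite set $\cU$ contains no complete clique, and $\cR$ meets $\tube_\lambda$ if and only if $\lambda\in\Lambda$.

Put $A=\Luk$ if $\Lambda=\emptyset$, and $A=R$ otherwise. In both cases $A$ is a $\p$-filtered tilting module. Since $\cU=\cV$ for $\Lambda=\emptyset$, the two families of Theorem A are given by one formula:
$$\TY=Y\oplus A_\cV\oplus N,\qquad\text{where } N=A_\cV/A_\cU .$$

\begin{lem}\label{parts}
\begin{enumerate}[(1)]
\item The canonical map $A_\cU\to A_\cV$ is injective. Its cokernel $N$ is a direct sum of copies of the modules $S[\infty]$ with $S\in\cR$, and each of them occurs.
\item $A_\cV$ is non-zero and torsion-free, and $A_\cV\oplus N\in\p^\perp\cap\cV^\perp$.
\end{enumerate}
\end{lem}

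\begin{proof}
(1) We may assume $\Lambda\neq\emptyset$, so $A=R$. As $\cV^\wedge\subseteq\cU^\wedge$, the map $R_\cU\to R_\cV$ is the universal map from $R_\cU$ into $\cV^\wedge$. So we can apply Proposition~\ref{loc} to the torsion-free module $R_\cU$. For $S\in\cU$ we have $d_S=0$. Let $S\in\cR$ lie in a tube of rank $r$. Then $m_S=\infty$. Moreover, $S[r]\in\cU^\wedge$ and $\Ext(S,S[r])\neq0$ by Lemma~\ref{ext}. Since $S[r]$ is a quotient of a free $R_\cU$-module, $\Ext(S,R_\cU)\ne0$, that is, $d_S\neq0$.

(2) The first assertion is part of Proposition~\ref{loc}. As $N$ is a quotient of $A_\cV\in\cV^\perp$, it remains to show $A_\cV\in\p^\perp$. If $\Lambda\neq\emptyset$, then ${}^\perp A_\cV$ contains a whole tube, and Lemma~\ref{finite}(1) applies. If $\Lambda=\emptyset$, then both end terms of the sequence in Proposition~\ref{loc} lie in $\p^\perp$.
\end{proof}

\begin{prop}\label{tilting}
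$\TY$ is a tilting module with tilting class $\cC^\perp$, where
$$\cC=\p\cup\{Y\}\cup\{S[n]\mid S\in\cR,\ n\ge1\}.$$
\end{prop}

\begin{proof}
We verify the conditions of Lemma~\ref{criterion} for $M=\TY$ and $\cB=\cC^\perp$.

\underline{Step 1:} $M\in\cB$. The regular modules in $\cC$ are $\cV$-filtered, so $A_\cV\oplus N\in\cB$ by Lemma~\ref{parts}(2). Clearly $Y\in\p^\perp\cap Y^\perp$. For $S\in\cR$ we have $\Ext(S[n],Y)\cong D\Hom(\tau^-Y,S[n])=0$, because $S\notin\supp\tau^-Y$.

\underline{Step 2:} $M\in{}^\perp\cB$. The modules $Y$, $N$ and $A_\cU$ are $\cC$-filtered, by Lemma~\ref{parts}(1) and Corollary~\ref{filtered}. So is $A_\cV$, being an extension of $N$ by $A_\cU$. Now apply Eklof's Lemma.

\underline{Step 3:} $M^\wedge=0$. Let $X\in M^\wedge$. It suffices to show $X\in\cV^\wedge$, for then $X\in A^\wedge=0$ by \eqref{adj}.

Fix a tube $\tube_\lambda$. Call $i<j$ in $\ZZ\cup\{\infty\}$ \emph{linked} if $X\in[i,j)^\wedge$, and regard each element as linked to itself. By \eqref{ses} and the two-out-of-three rule, this is an equivalence relation. We have to show that $i$ and $i+1$ are linked whenever $U_i\in\cV$.

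The endpoints of each summand of $Y$ are linked. So Lemma~\ref{tree}(2) shows that $i$ and $i+1$ are linked whenever $U_i\in\supp Y$. This settles the case $\lambda\notin\Lambda$. Now let $\lambda\in\Lambda$. If $U_i\in\cR$, then $[i,\infty)$ is a direct summand of $N$, so $i$ is linked to $\infty$. If $U_i\notin\cR$, then $U_{i-1}\in\supp Y$, so $i$ is linked to $i-1$. Since $\cR$ meets $\tube_\lambda$, descending from any integer shows that it is linked to $\infty$. Hence all integers are linked.
\end{proof}

\begin{prop}\label{unique}
The tilting module $\TY$ is large, and its equivalence class determines $Y$ and $\Lambda$.
\end{prop}

\begin{proof}
Put $M=\TY$. The class $\Add M$ depends only on the equivalence class of $M$. A finite dimensional indecomposable $Z\in\Add M$ has local endomorphism ring, so it is a direct summand of $Y$, of $A_\cV$, or of a Pr\"ufer module. The last case is impossible. In the second case $Z\in\p\cap\p^\perp$ by Lemmas~\ref{parts}(2) and~\ref{finite}(3), contradicting $\Ext(\tau^-Z,Z)\neq0$. Thus
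$$\Add M\cap\fmod R=\add Y,$$
and this determines $Y$. If $M$ were not large, we would get $A_\cV\in\Add Y$. But $A_\cV$ is non-zero and torsion-free.

Finally, a Pr\"ufer module from $\tube_\lambda$ has no non-zero map to $Y$, to $A_\cV$, or to a Pr\"ufer module from another tube. By Lemma~\ref{parts}(1), it follows that $\lambda\in\Lambda$ if and only if $\Add M$ contains a Pr\"ufer module from $\tube_\lambda$.
\end{proof}

\section{Classifying tilting modules}

{\it Let now $T$ be a large tilting module. We put $\cB=T^\perp$, $\cA={}^\perp\cB$ and $\cS=\cA\cap\fmod R$.} The class $\cA$ is closed under submodules and extensions, and $\cB=\cS^\perp$ by Theorem~\ref{BH}.

We recall Wakamatsu's Lemma \cite[Lemma 1.3]{AR}. Let $\cX\subseteq\fmod R$ be closed under extensions and direct summands. Then the kernel of a minimal right $\cX$-approximation lies in $\cX^\perp$, and the cokernel of a minimal left $\cX$-approximation lies in ${}^\perp\cX$. If $\cX$ is finite, every module in $\fmod R$ has such approximations.

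\begin{lem}\label{large}
$\cS=\add(\p\cup\tube')$ for some $\tube'\subseteq\tube$.
\end{lem}

\begin{proof}
Assume the contrary. We will find $H=H_0\oplus H_1\in\cS\cap\cB$ with $H^\wedge=0$. By Lemma~\ref{criterion}, $H$ is then a finite dimensional tilting module equivalent to $T$, a contradiction.

Suppose first that $\p\not\subseteq\cS$. Then $\cB\not\subseteq\p^\perp$, so $\cS$ is finite by Lemma~\ref{finite}(1). As $R\in\cS$, a minimal right $\cS$-approximation of $DR$ gives an exact sequence
$$0\to H_1\to H_0\to DR\to0$$
with $H_0\in\cS$ and $H_1\in\cS^\perp=\cB$. It follows that $H_1\in\cS$ and $H_0\in\cB$. Apply the two-out-of-three rule to this sequence and to a minimal injective resolution of $R$. We obtain $H^\wedge\subseteq(DR)^\wedge\subseteq R^\wedge=0$.

Suppose next that $\cS$ meets $\q$. Then $\cT=\cB\cap\fmod R$ is finite by Lemma~\ref{finite}(2). As $DR\in\cT$, a minimal left $\cT$-approximation of $R$ gives an exact sequence
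$$0\to R\to H_0\to H_1\to0$$
with $H_0,H_1\in\cT$ and $H_1\in{}^\perp\cT$, that is, $\Hom(\cT,\tau H_1)=0$. Every map from a module in $\cB$ to $\tau H_1$ has its image in $\cT$ and therefore vanishes. So $H_1\in\cS$, and hence $H_0\in\cS$. Again $H^\wedge\subseteq R^\wedge=0$.
\end{proof}

For a fixed tube and $l\in\ZZ\cup\{\infty\}$, put
$$J_l=\{c\in\ZZ\mid c\le l\text{ and }[c,l)\in\cA\}.$$

\begin{lem}\label{gap}
Let $i\le j$ be integers. Then $[i,j)\in\cA\cap\cB$ in each of the following cases:
\begin{enumerate}[(1)]
\item $[i,j)\in\cA$ and $[i,j+1)\notin\cA$;
\item $i$ and $j+1$ are consecutive elements of $J_l$ for some $l$.
\end{enumerate}
\end{lem}

\begin{proof}
In both cases $[i,j)\in\cA$, since $\cA$ is closed under submodules. Suppose that $[i,j)\notin\cB$. As $[i,j)\in\p^\perp$, Lemma~\ref{large} provides $Z\in\tube'$ with $\Ext(Z,[i,j))\neq0$. By Lemma~\ref{ext}, there is $c$ with $i<c\le j$ and $[c,j+1)\in\cA$. In case (1), the sequence
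$$0\to[i,c)\to[i,j+1)\to[c,j+1)\to0$$
gives $[i,j+1)\in\cA$. In case (2), the sequence
$$0\to[c,j+1)\to[c,l)\to[j+1,l)\to0$$
gives $c\in J_l$. Both conclusions contradict the hypothesis.
\end{proof}

We can now prove Theorem A.

\begin{thm}\label{main}
The assignment $(Y,\Lambda)\mapsto\TY$ induces a bijection from the pairs consisting of an isomorphism class of branch modules and a subset of $\mathfrak T$ onto the equivalence classes of large tilting modules.
\end{thm}

\begin{proof}
By Propositions~\ref{tilting} and~\ref{unique}, the map is well defined and injective. It remains to find a pair for the given module $T$.

The modules in $\tube\cap\cA\cap\cB$ have no self-extensions, so there are only finitely many up to isomorphism. Let $Y$ be the direct sum of one copy of each. Then $\Ext(Y,Y)=0$. Let $\Lambda$ be the set of all $\lambda$ such that $\cA$ contains a ray of $\tube_\lambda$. By Eklof's Lemma, $\cA$ contains a ray if and only if it contains the corresponding Pr\"ufer module.

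\underline{Step 1:} $Y$ is a branch module. By Lemma~\ref{tree}(2), it suffices to show that $\Gamma(a,b)$ is connected whenever $[a,b)\in\cA\cap\cB$. We use induction on $b-a$, the case $a=b$ being trivial. Let $a<b$. Then $a,b\in J_b$, so $a$ has a successor $c\le b$ in $J_b$. The module $[a,c-1)$ lies in $\cA\cap\cB$ by Lemma~\ref{gap}(2). So does $[c,b)$, because $c\in J_b$ and $[c,b)$ is a quotient of $[a,b)$. By induction, $\Gamma(a,c-1)$ and $\Gamma(c,b)$ are connected. They cover the vertices of $\Gamma(a,b)$, and they are joined by the edge $[a,b)$.

Let now $\cV$, $\cR$, $\cC$, $A$ and $N$ be attached to $(Y,\Lambda)$ as in Section 3.

\underline{Step 2:} $\cB\subseteq\Gen\TY$. By Proposition~\ref{tilting}, it suffices to show $\cC\subseteq\cA$. We know this for $\p$ and $Y$, so only the rays remain. Consider a tube $\tube_\lambda$ with $\lambda\in\Lambda$. The set $J_\infty$ is non-empty and periodic. Hence an integer $c\notin J_\infty$ lies strictly between two consecutive elements $i$ and $j+1$ of $J_\infty$. By Lemma~\ref{gap}(2), $[i,j)$ is a summand of $Y$. Since $U_c$ is a regular composition factor of $\tau^-[i,j)=[i+1,j+1)$, we get $U_c\notin\cR$. Thus the ray of each $S\in\cR$ lies in $\cA$.

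\underline{Step 3:} $\Gen\TY\subseteq\cB$. We claim that $\supp Z\subseteq\cV$ for all $Z\in\tube'$. This is clear if $Z\in\tube_\lambda$ with $\lambda\in\Lambda$. Otherwise the ray through $Z$ has a longest member in $\cA$. That member contains $Z$ and is a summand of $Y$ by Lemma~\ref{gap}(1), which proves the claim. Now Lemmas~\ref{parts}(2) and~\ref{large} give
$$A_\cV\oplus N\in\p^\perp\cap\cV^\perp\subseteq\cS^\perp=\cB .$$
As $Y\in\cB$ too, we have $\TY\in\cB$.

By Steps 2 and 3, $T$ is equivalent to $\TY$.
\end{proof}

Finally, we derive Theorem B. For a module $X$, let $\tube_\lambda(X)$ and $\tube(X)$ denote the traces of $\tube_\lambda$ and $\tube$ in $X$.

\begin{cor}\label{structure}
Let $T$ be a tilting module equivalent to $\TY$. Then
$$T=\bigoplus_{\lambda\in\mathfrak T}\tube_\lambda(T)\oplus\overline T,$$
where $\overline T\cong T/\tube(T)$ is torsion-free, and the following hold.
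\begin{enumerate}[(1)]
\item $\tube_\lambda(T)$ is a direct sum of copies of the summands of $Y$ in $\tube_\lambda$ and of the modules $S[\infty]$ with $S\in\cR\cap\tube_\lambda$, and all of these occur. If $\tube_\lambda$ has rank $r$, their number is $r$ for $\lambda\in\Lambda$, and less than $r$ otherwise.
\item A quasi-simple lies in $\cR$ if and only if its ray lies in ${}^\perp(T^\perp)$.
\item If $\Lambda=\emptyset$, then $\Add\overline T=\Add(\Luk\otimes_RR_\cU)$. Otherwise $\overline T$ is a projective generator of $\Mod R_\cV$.
\end{enumerate}
\end{cor}

\begin{proof}
Put $M=\TY$. By Lemma~\ref{parts}, the natural map $\bigoplus_\lambda\tube_\lambda(X)\to X$ is a split monomorphism with torsion-free cokernel when $X=M$. This property passes to direct sums and direct summands, and hence to $X=T$. From $\Add T=\Add M$ we then get
$$\Add\tube_\lambda(T)=\Add\tube_\lambda(M),\qquad\Add\overline T=\Add A_\cV .$$
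The second equality is (3).

By the Crawley--J\'onsson--Warfield theorem \cite[\S26]{AF}, a direct summand of a direct sum of countably generated modules with local endomorphism rings is a direct sum of copies of some of these modules. So the first equality gives the first assertion of (1). Since summands of $Y$ do not cross, two summands with a common regular composition factor have nested wings. Hence the maximal wings partition both $\supp Y$ and the set of summands of $Y$. By Definition~\ref{branch}, $Y$ therefore has $|\supp Y\cap\tube_\lambda|$ summands in $\tube_\lambda$. This number is less than $r$, and it equals $r-|\cR\cap\tube_\lambda|$ if $\lambda\in\Lambda$.

One implication in (2) follows from Proposition~\ref{tilting}. Conversely, if the ray of $S$ lies in ${}^\perp(T^\perp)$, then so does $S[\infty]$. Since also $S[\infty]\in\cC^\perp=T^\perp$, we get $S[\infty]\in\Add T$, and $S\in\cR$ by (1).
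\end{proof}

By \cite[Theorem 6]{AHT}, the module $\Luk\otimes_RR_\cU$ in (3) is equivalent to the Lukas tilting module of the algebra $R_\cU$. This identification is not needed for any of the proofs above.

\renewcommand{\baselinestretch}{1}
\end{document}
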